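# Zero-Rate Reliability of Interactive Gaussian Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast the error probabilities in a Gaussian network can decay when the nodes interact freely over its noisy links, each under an expected power constraint. The network has arbitrary gains and arbitrary demands, and we assume only that every node can reach every other. We determine the region of error exponents at zero rate. It has a cut-set form, in which the value of a cut is the total signal power received across it in *both* directions. For message sets of fixed size the region is given by a semidefinite program. As a consequence we settle, under expected power constraints, the problem of Palacio-Baus and Devroye on the two-way Gaussian channel. With signal-to-noise ratios $S_1,S_2$ and message sets of sizes $M_1,M_2$, the optimal region is
$$(M_1-1)E_1+(M_2-1)E_2+(M_1-1)(M_2-1)\max\{E_1,E_2\}\le M_1M_2(S_1+S_2).$$

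## I. Introduction

Suppose that Alice and Bob each hold a message for the other. They are joined by two independent Gaussian links, one in each direction, with signal-to-noise ratios $S_1$ and $S_2$. Each may choose the next transmitted symbol according to everything heard so far. Alice can thus spend her power on her own message, on feedback that helps Bob deliver his, or on signals that do both.

This is the Gaussian case of Shannon's two-way channel [1], and interaction does not enlarge its capacity region [2]. It does improve *reliability*, the exponential rate at which the error probability decays in the block length. Without feedback, the best exponent on the first link is $S_1/2$ for one bit and $S_1/4$ at zero rate [3]. With noiseless feedback and a constraint on expected power, the exponent is infinite [4]. With a noisy return link it is finite, and Kim, Lapidoth and Weissman [5] showed that one bit can be sent with exponent $2(S_1+S_2)$. In their scheme all of Bob's power serves Alice's message.

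Palacio-Baus and Devroye [6] asked what happens when both parties have messages. They defined the region of achievable pairs of exponents and gave inner bounds on it. As far as we know, the region has not been determined, even for the exchange of two bits.

In this work we determine it under expected power constraints, for all message sizes. Write $S=S_1+S_2$. For two bits, dividing the power between two runs of the scheme of [5] gives the triangle $E_1+E_2\le 2S$. The true region is the quadrilateral with corners
$$(0,0),\qquad (2S,0),\qquad (4S/3,\,4S/3),\qquad (0,2S).$$
As the message sets grow, the region tends to the square $[0,S]^2$. At zero rate, then, each direction gets the benefit of the entire power of both parties.

We solve the same problem for every Gaussian network in which each node can reach every other, however weakly. This includes the relay, multiple-access, broadcast and interference channels with noisy coded feedback. The capacity of such networks is unknown in general, but their zero-rate reliability has an exact cut-set formula.

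## II. Model

Let $[m]=\{1,\dots,m\}$. All logarithms are natural.

**Network:** There are $N\ge2$ nodes. At time $t\in[n]$, node $k$ sends $X_k(t)\in\mathbb R$ and node $i$ receives
$$Y_i(t)=\sum_{k}h_{ik}X_k(t)+Z_i(t).$$
The $Z_i(t)$ are independent standard Gaussian variables. The real gains $h_{ik}$ are known to all nodes, and $h_{ii}=0$. We draw an arc $k\to i$ when $h_{ik}\neq0$, and we assume that the resulting directed graph is *strongly connected*.

**Messages:** There are $L$ messages. Message $\ell$ lies in $[M_\ell]$ and is held by node $s_\ell$. The tuple $W$ of all messages is uniform on $\mathcal W=[M_1]\times\dots\times[M_L]$. We write $w(\ell)$ for coordinate $\ell$ of a tuple $w$. A *demand* is a pair $(\ell,j)$ with $j\ne s_\ell$ and $M_\ell\ge2$, meaning that node $j$ wants message $\ell$. An arbitrary nonempty set of demands is fixed throughout.

**Encoders and decoders:** Each node has a private random seed. The symbol $X_k(t)$ is a function of the messages of node $k$, its seed, and $Y_k(1),\dots,Y_k(t-1)$. For given $P_1,\dots,P_N>0$, a code must satisfy the *expected power constraint*
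$$\mathbb E\sum_{t=1}^n X_k(t)^2\le nP_k\qquad(k\in[N]).$$
The expectation is over the messages, the seeds and the noise. After time $n$, each node estimates the messages it wants from everything it has seen.

**Code parameters:** Let $p_{\ell j}(w)$ be the probability that node $j$ decodes message $\ell$ incorrectly when $W=w$. Let $p_{\ell j}$ be its average over $w$. A sequence of codes, one for each large $n$, *achieves* the vector $E=(E_{\ell j})$ if
$$\liminf_{n\to\infty}\frac1n\ln\frac1{p_{\ell j}}\ge E_{\ell j}$$
for every demand. We write $E-\varepsilon$ for the vector with $\varepsilon$ subtracted from each entry. For fixed message sizes, the *exponent region* is the closure of the set of achievable vectors $E\ge0$.

## III. Related work and our results

The closest works are [5] and [6]. The former gives upper and lower bounds for sending one bit in one direction. The latter extends the achievability result to any finite number of messages and introduces the two-way problem, under both expected and almost-sure power constraints. Noisy feedback under almost-sure constraints is also studied in [7], [8]. Gaussian networks with noiseless feedback are treated in [9]. Ling and Scarlett [10] give max-flow bounds on low-rate exponents for one source in a network of discrete links.

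We prove two theorems. The first concerns growing message sets. Let $\mathcal K$ be the set of positive semidefinite $N\times N$ matrices $K$ with $K_{kk}\le P_k$ for all $k$. For $A\subseteq[N]$, let $\bar A(i)$ denote whichever of $A$ and $[N]\setminus A$ does *not* contain $i$. Define
$$\Phi_K(A)=\sum_{i=1}^N\ \sum_{k,k'\in\bar A(i)}h_{ik}h_{ik'}K_{kk'} .$$
This is the total power that the nodes receive from the opposite side of the cut when the inputs have covariance $K$. We say that $A$ *separates* $(\ell,j)$ if $s_\ell\in A$ and $j\notin A$.

**Theorem 1 (Zero rate).** *Let $\mathcal C$ be the set of vectors $E\ge0$ for which there is a $K\in\mathcal K$ such that, for every demand,*
$$E_{\ell j}\le\min\{\Phi_K(A): A\text{ separates }(\ell,j)\}.$$

*(a) If $\min_\ell M_\ell\to\infty$ with $n$, then every achievable $E\ge0$ lies in $\mathcal C$.*

*(b) For every $E\in\mathcal C$ and $\varepsilon>0$ there is an $R>0$ such that $E-\varepsilon$ is achievable whenever $\ln|\mathcal W|\le Rn$.*

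Thus $\mathcal C$ is the limit of the optimal regions as the rates tend to zero.

If all gains are nonnegative, the choice $K_{kk'}=\sqrt{P_kP_{k'}}$ maximizes every $\Phi_K(A)$ at once. In that case $\mathcal C$ is a box, and the demands do not compete. For example, take a source $s$, a relay $r$ and a destination $d$, and put $a_{ik}=h_{ik}\sqrt{P_k}\ge0$. The optimal zero-rate exponent is
$$\min\big\{a_{rs}^2+a_{ds}^2+(a_{sr}+a_{sd})^2,\ \ (a_{ds}+a_{dr})^2+a_{sd}^2+a_{rd}^2\big\}.$$

The connectivity assumption cannot be dropped. For a single link with no return path the cut has value $S_1$, while the zero-rate exponent is $S_1/4$.

The second theorem concerns fixed message sets, and needs three definitions.

- A *signal set* $u$ assigns a vector $u_k(w)$ in a real Hilbert space to each node $k$ and each $w\in\mathcal W$. It is *admissible* if $|\mathcal W|^{-1}\sum_w\|u_k(w)\|^2\le P_k$ for all $k$.
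- A *profile* is a list $\sigma=(\sigma_1,\dots,\sigma_N)\in\mathcal W^N$. We think of $\sigma_k$ as the tuple in which node $k$ believes.
- A profile *deceives* the demand $(\ell,j)$ if $\sigma_j(\ell)\ne\sigma_{s_\ell}(\ell)$.

The *mismatch* at node $i$ and the *cost* of a profile are
$$d^u_i(\sigma)=\sum_kh_{ik}\big(u_k(\sigma_k)-u_k(\sigma_i)\big),\qquad c_u(\sigma)=\frac12\sum_i\|d^u_i(\sigma)\|^2. \tag{1}$$

**Theorem 2 (Fixed message sets).** *A vector $E\ge0$ lies in the exponent region if and only if some admissible signal set $u$ satisfies $E_{\ell j}\le c_u(\sigma)$ for every demand $(\ell,j)$ and every profile $\sigma$ that deceives it.*

All these conditions are linear in the Gram matrix of $u$, so they form a semidefinite program. For the two-way channel the program has a closed-form solution.

**Corollary 1 (Two-way channel).** *Let $N=2$ and $S=h_{21}^2P_1+h_{12}^2P_2$. Suppose that node $k$ holds one of $M_k\ge2$ messages, wanted by the other node with exponent $E_k$. The exponent region is the set of pairs $E_1,E_2\ge0$ with*
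$$(M_1-1)E_1+(M_2-1)E_2+(M_1-1)(M_2-1)\max\{E_1,E_2\}\le M_1M_2S. \tag{2}$$

### A. Outline of proof techniques

The difficulty in the converse is that an expected power constraint says almost nothing about rare events. A node that sees something unusual may respond with enormous power. We therefore consider only errors in which no node sees anything unusual. We run the code independently on several message tuples, and let the noise push the reception of each node onto its reception in one of these runs. Every node then behaves as in an ordinary run, so its energy is controlled. The noise needed for the push is exactly the mismatch in (1). For Theorem 1 we use two random tuples, one on each side of a cut, and bound the expected cost by Plotkin's averaging argument [11].

Pushing toward a second hypothesis drawn from the code itself, with the cost controlled by Plotkin's bound, is a technique used against causal jammers in [12]. Splicing honest runs is standard in distributed computing [13], and appears in the attack of [14] on interactive codes.

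For achievability, the nodes first spread tentative values of all the messages, using little energy. Each node then spends nearly all its energy on a signal determined by the *entire* tuple in which it believes, and checks that what it hears agrees with that belief. A failed check triggers an alarm and a retransmission at very high power. This is affordable because it is rare. The pattern of confirmation and retransmission is that of Yamamoto and Itoh [15], and rare high-power signals are used in this way in [5], [9].

An error now requires the noise to hide the mismatch at all nodes together. One obstacle remains in Theorem 1: the nodes may split into many groups with different beliefs, while the formula involves only two sides. We show, by merging the groups at random, that many groups never cost less than the cheapest cut.

## IV. Proof of Theorem 1

We begin with the converse. Fix a code of length $n$. For each $w\in\mathcal W$, run the code with messages $w$, using independent seeds and noise in different runs. Denote the variables of run $w$ by $X^w,Y^w,Z^w$.

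Regard $u_k(w)=X_k^w/\sqrt n$ as a vector in the Hilbert space of random elements of $\mathbb R^n$, with inner product $\langle a,b\rangle=\mathbb E\sum_ta(t)b(t)$. By the power constraint, $u$ is admissible.

For a profile $\sigma$, let $w^\sigma$ be the tuple given by $w^\sigma(\ell)=\sigma_{s_\ell}(\ell)$ for all $\ell$. It takes each message from the belief of the node that holds it.

**Claim 1.** *If $\sigma$ deceives $(\ell,j)$, then*
$$\big(1-p_{\ell j}(\sigma_j)\big)\ln\frac1{p_{\ell j}(w^\sigma)}\le n\,c_u(\sigma)+\ln2 .$$

*Proof.* Give each node $k$ its messages from $w^\sigma$, its seed from run $\sigma_k$, and the reception $\tilde Y_k=Y_k^{\sigma_k}$. The tuples $w^\sigma$ and $\sigma_k$ agree on the messages held by $k$. Hence node $k$ transmits $X_k^{\sigma_k}$ and decodes as it does in run $\sigma_k$.

Let $\mathsf Q$ be the joint law of these seeds and receptions. Let $\mathsf P$ be the law of the seeds and receptions in the actual network with messages $w^\sigma$. The seeds have the same law under both. We have
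$$\tilde Y_i(t)=m_i(t)+D_i(t)+Z_i^{\sigma_i}(t),$$
where
$$m_i(t)=\sum_kh_{ik}X_k^{\sigma_k}(t),\qquad D_i(t)=\sum_kh_{ik}\big(X_k^{\sigma_i}(t)-X_k^{\sigma_k}(t)\big).$$

The vector $m(t)$ is a function of the chosen seeds and of $\tilde Y$ before time $t$. Under $\mathsf P$, the reception at time $t$ has conditional law $\mathcal N(m(t),I)$, with the same function $m(t)$.

The vector $(Z_i^{\sigma_i}(t))_i$ is standard Gaussian and independent of the past of all the runs. So, given that past, $\tilde Y(t)$ has law $\mathcal N(m(t)+D(t),I)$. The chain rule and the convexity of relative entropy [16] give
$$D(\mathsf Q\|\mathsf P)\le\frac12\,\mathbb E\sum_{t,i}D_i(t)^2=n\,c_u(\sigma).$$

Let $F$ be the event that node $j$ outputs $\sigma_j(\ell)$ for message $\ell$. Then $\mathsf Q(F)=1-p_{\ell j}(\sigma_j)$. Since $\sigma_j(\ell)\neq w^\sigma(\ell)$, we also have $\mathsf P(F)\le p_{\ell j}(w^\sigma)$. By data processing,
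$$D(\mathsf Q\|\mathsf P)\ge\mathsf Q(F)\ln\frac1{\mathsf P(F)}-\ln2,$$
and the claim follows. ∎

Now set $K_{kk'}=|\mathcal W|^{-1}\sum_w\langle u_k(w),u_{k'}(w)\rangle$. This matrix lies in $\mathcal K$, and it does not depend on the demand or the cut.

**Claim 2.** *Let $A$ separate $(\ell,j)$, and suppose that $p=p_{\ell j}\le1/n$. Then*
$$\Big(1-p-\frac1{M_\ell}-\frac1n\Big)\ln\frac1{np}\le n\,\Phi_K(A)+\ln2 .$$

*Proof.* Draw $w,w'$ independently and uniformly from $\mathcal W$. Let $\sigma_k=w$ for $k\in A$, and $\sigma_k=w'$ otherwise. Put $\xi_i(w)=\sum_{k\in\bar A(i)}h_{ik}u_k(w)$. Then $d_i^u(\sigma)=\pm(\xi_i(w)-\xi_i(w'))$. Averaging over $w,w'$ gives
$$\mathbb E\,c_u(\sigma)=\sum_i\Big(\mathbb E\|\xi_i(w)\|^2-\|\mathbb E\,\xi_i(w)\|^2\Big)\le\Phi_K(A).$$

Let $G$ be the event that $w(\ell)\ne w'(\ell)$ and $p_{\ell j}(w^\sigma)\le np$. The tuple $w^\sigma$ is uniform, so Markov's inequality gives $\Pr[G]\ge1-1/M_\ell-1/n$. On $G$ the profile deceives $(\ell,j)$, and Claim 1 yields
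$$\big(1-p_{\ell j}(w')\big)\ln\frac1{np}\le n\,c_u(\sigma)+\ln2 .$$
Multiply by the indicator of $G$ and average. The claim follows because $\mathbb E\,p_{\ell j}(w')=p$ and the right side is nonnegative. ∎

Suppose that a sequence of codes with $\min_\ell M_\ell\to\infty$ achieves $E\ge0$. The set $\mathcal K$ is compact, so the matrices of these codes converge along a subsequence to some $K\in\mathcal K$. If $E_{\ell j}>0$, then $p_{\ell j}$ decays exponentially. Dividing Claim 2 by $n$ and passing to the limit gives $E_{\ell j}\le\Phi_K(A)$ for every separating $A$. If $E_{\ell j}=0$ this inequality is trivial. This proves part (a).

We turn to part (b), starting with a standard packing bound.

**Claim 3.** *For $0<\theta<1$ there are $\lfloor e^{\theta^2m/4}\rfloor$ unit vectors in $\mathbb R^m$ whose pairwise inner products have absolute value at most $\theta$.*

*Proof.* Choose the vectors independently and uniformly from $\{\pm m^{-1/2}\}^m$. By Hoeffding's inequality, a given pair fails with probability at most $2e^{-\theta^2m/2}$. There are fewer than $\frac12e^{\theta^2m/2}$ pairs. ∎

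The next claim turns signal sets into codes. It is also used for Theorem 2.

**Claim 4.** *Fix $\varepsilon,\gamma,B>0$ and a vector $E$. There is a $\rho>0$ with the following property. Suppose that for all large $n$ we have $\ln|\mathcal W|\le\rho n$ and a signal set $x$ in $\mathbb R^{\lfloor n/2\rfloor}$ such that*

1. *$\|x_k(w)\|^2\le Bn$ for all $k$ and $w$;*
2. *$|\mathcal W|^{-1}\sum_w\|x_k(w)\|^2\le(P_k-\gamma)n$ for all $k$;*
3. *$c_x(\sigma)\ge nE_{\ell j}$ whenever $\sigma$ deceives $(\ell,j)$.*

*Then $E-\varepsilon$ is achievable.*

*Proof.* By strong connectivity, some closed directed walk visits every node. Traverse it twice to obtain a walk $k_0,k_1,\dots,k_T$. Let $h$ be the smallest nonzero value of $|h_{ik}|$, and let $E^*=\max\{0,\max_{\ell,j}E_{\ell j}\}$. Put
$$\delta=\frac\varepsilon N,\qquad b=4B\max_i\Big(\sum_k|h_{ik}|\Big)^2,\qquad \Gamma=\frac{8(E^*+2)}{h^2}.$$
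Condition 1 gives $\|d_i^x(\tau)\|^2\le bn$ for every profile $\tau$. Choose
$$0<\rho<\min\Big\{\frac1{100T},\ \frac{h^2\gamma}{16T},\ \frac{\delta^2}{2bN}\Big\}.$$

*Tours.* A *tour at level $g$* consists of $T$ slots, each of length $m=\lfloor n/(6T)\rfloor$. In slot $r$ only node $k_{r-1}$ transmits, and node $k_r$ decodes to the nearest codeword. There are two kinds of tour.

In a *message tour*, each slot carries a tuple in $\mathcal W$. The codewords are the vectors of Claim 3 with $\theta=1/2$, multiplied by $\sqrt{gn}$. There are enough of them for large $n$, since $\rho<1/(100T)$. Node $k_0$ starts with a fixed tuple. Each node on the walk writes its own messages into the tuple it has received, stores the result, and sends it on. The last tuple stored by a node is always correct on that node's own messages. If no slot is decoded incorrectly, it equals $W$ at every node.

In an *alarm tour*, an alarmed node sends a fixed vector of energy $gn$ in its slots, and an unalarmed node sends $0$. A node becomes alarmed when it decodes the nonzero vector. Suppose that no slot is decoded incorrectly. Then all nodes end alarmed if any node began alarmed, and otherwise none does.

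In both kinds of tour, distinct codewords are at distance at least $\sqrt{gn}$. Given the past, a transmitted codeword is therefore decoded incorrectly with probability at most
$$|\mathcal W|\,e^{-h^2gn/8}. \tag{3}$$

*The code.* There are four phases, of total length at most $n$.

- **Phase 1.** Run a message tour at level $\gamma/(2T)$. Let $\sigma_k$ be the last tuple stored by node $k$.
- **Phase 2.** Each node $k$ sends $x_k(\sigma_k)$. Node $i$ subtracts $\sum_kh_{ik}x_k(\sigma_i)$ from its reception and obtains $r_i=d_i^x(\sigma)+Z_i$, where $Z_i$ is its noise in this phase. It *passes* if $\langle r_i,d_i^x(\tau)\rangle\le\delta n$ for every profile $\tau$. Otherwise it becomes alarmed.
- **Phase 3.** Run an alarm tour at level $\Gamma$.
- **Phase 4.** Run a message tour at level $\Gamma$, in which unalarmed nodes stay silent.

An unalarmed node $j$ takes its estimates from $\sigma_j$. An alarmed node takes them from its last tuple in Phase 4.

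*Power.* By (3) and the choice of $\rho$, Phase 1 has a decoding error with probability $o(1)$. If it has none, every $\sigma_k$ equals $W$, and $r_i=Z_i$. Some node then fails its test with probability at most
$$N|\mathcal W|^Ne^{-\delta^2n/(2b)}=o(1).$$
Applying (3) also to Phase 3, we see that the probability that any node is ever alarmed is $o(1)$.

Node $k$ spends at most $\gamma n/2$ in Phase 1. By conditions 1 and 2, its expected energy in Phase 2 is at most $(P_k-\gamma)n+o(1)\cdot Bn$. Its expected energy in Phases 3 and 4 is at most $o(1)\cdot2T\Gamma n$. The power constraint thus holds for large $n$.

*Error probability.* Let $F$ be the event that a slot of Phase 3 is decoded incorrectly, or that all nodes are alarmed and a slot of Phase 4 is decoded incorrectly. By (3),
$$\Pr[F]\le2Te^{-(E^*+1)n}.$$
Outside $F$, a single failed test leads every node to output the correct messages. An error on the demand $(\ell,j)$ therefore requires that all nodes pass and that $\sigma_j(\ell)\ne W(\ell)$. Since $W(\ell)=\sigma_{s_\ell}(\ell)$, the latter means that $\sigma$ deceives $(\ell,j)$.

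Condition on $W$ and on Phase 1, and suppose that $\sigma$ deceives $(\ell,j)$. Write $c=c_x(\sigma)$. If all nodes pass, then summing their tests for $\tau=\sigma$ gives
$$V:=\sum_i\langle Z_i,d_i^x(\sigma)\rangle\le\varepsilon n-2c .$$
The variable $V$ is Gaussian with mean $0$ and variance $2c$. Hence this event has probability at most
$$e^{\varepsilon n-2c}\,\mathbb E e^{-V}=e^{\varepsilon n-c}.$$
Condition 3 now gives $p_{\ell j}\le e^{-(E_{\ell j}-\varepsilon)n}+\Pr[F]$, as required. ∎

It remains to construct the signal set. Let $K\in\mathcal K$, and choose $a_1,\dots,a_N\in\mathbb R^N$ with $\langle a_k,a_{k'}\rangle=K_{kk'}$. For $G\subseteq[N]$ put $v_{i,G}=\sum_{k\in G}h_{ik}a_k$. With this notation,
$$\Phi_K(A)=\sum_i\|v_{i,\bar A(i)}\|^2.$$
For a partition $\Pi$ of the nodes into groups, let $\Pi_i$ be the collection of groups that do not contain $i$. Define
$$\Psi(\Pi)=\frac12\sum_i\Big(\sum_{G\in\Pi_i}\|v_{i,G}\|^2+\Big\|\sum_{G\in\Pi_i}v_{i,G}\Big\|^2\Big).$$

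**Claim 5.** *If $s_\ell$ and $j$ lie in different groups of $\Pi$, then $\Phi_K(A)\le\Psi(\Pi)$ for some $A$ that separates $(\ell,j)$.*

*Proof.* Color the groups with two colors, independently and uniformly. Let $A$ be the union of the groups that have the color of $s_\ell$. For a fixed node $i$, each group in $\Pi_i$ lies in $\bar A(i)$ independently with probability $1/2$. Thus
$$\mathbb E\|v_{i,\bar A(i)}\|^2=\frac14\sum_{G\in\Pi_i}\|v_{i,G}\|^2+\frac14\Big\|\sum_{G\in\Pi_i}v_{i,G}\Big\|^2 .$$
Summing over $i$ gives $\mathbb E\,\Phi_K(A)=\Psi(\Pi)/2$.

The set $A$ separates $(\ell,j)$ with probability $1/2$, and $\Phi_K\ge0$. Conditioned on separation, the mean of $\Phi_K(A)$ is therefore at most $\Psi(\Pi)$. ∎

Let $E\in\mathcal C$, witnessed by $K$, and fix a small $\theta>0$. Suppose that $\ln|\mathcal W|\le\theta^2n/(9N)$. For large $n$, Claim 3 supplies unit vectors $\phi_w$, $w\in\mathcal W$, of dimension $\lfloor n/(2N)\rfloor$, with $|\langle\phi_w,\phi_{w'}\rangle|\le\theta$ for $w\ne w'$. Set
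$$x_k(w)=\sqrt{(1-\theta)n}\;a_k\otimes\phi_w,$$
padded with zeros to length $\lfloor n/2\rfloor$. Conditions 1 and 2 of Claim 4 hold with $B=\max_kP_k$ and $\gamma=\theta\min_kP_k$.

Let $\sigma$ deceive $(\ell,j)$. Partition the nodes according to the value of $\sigma_k$, and call this partition $\Pi$. The nodes $s_\ell$ and $j$ lie in different groups. Writing $\sigma_G$ for the common belief of a group $G$, we have
$$\frac{d_i^x(\sigma)}{\sqrt{(1-\theta)n}}=\sum_{G\in\Pi_i}v_{i,G}\otimes\phi_{\sigma_G}-\Big(\sum_{G\in\Pi_i}v_{i,G}\Big)\otimes\phi_{\sigma_i}.$$
The tuples indexing the vectors $\phi$ on the right are distinct. The norms of the terms sum to at most $\sqrt b$, where $b=4B\max_i(\sum_k|h_{ik}|)^2$. So the cross terms in the squared norm have total absolute value at most $\theta b$. Summing over $i$ and applying Claim 5 gives
$$\frac{c_x(\sigma)}n\ge(1-\theta)\Big(\Psi(\Pi)-\frac{N\theta b}2\Big)\ge(1-\theta)\Big(E_{\ell j}-\frac{N\theta b}2\Big).$$

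Choose $\theta$ so that the last expression is at least $E_{\ell j}-\varepsilon/2$ for every demand. Apply Claim 4 to the vector $E-\varepsilon/2$, with $\varepsilon/2$ in place of $\varepsilon$. Part (b) follows with $R=\min\{\rho,\theta^2/(9N)\}$. ∎

## V. Proof of Theorem 2

Let $\mathcal R$ be the set of vectors $E\ge0$ that satisfy the condition of the theorem. Both admissibility and the costs $c_u(\sigma)$ depend only on the Gram matrix of the $N|\mathcal W|$ vectors $u_k(w)$. The Gram matrices of admissible signal sets form a compact set, and each is realized in $\mathbb R^{N|\mathcal W|}$. In particular, $\mathcal R$ is closed.

Suppose that a sequence of codes achieves $E\ge0$. Form their admissible signal sets as at the start of Section IV. Along a subsequence, the Gram matrices converge to that of an admissible signal set $u$.

Let $E_{\ell j}>0$, and let $\sigma$ deceive $(\ell,j)$. Every tuple $w$ satisfies $p_{\ell j}(w)\le|\mathcal W|\,p_{\ell j}$, and $|\mathcal W|$ is fixed. Hence $p_{\ell j}(\sigma_j)\to0$ and
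$$\liminf_{n\to\infty}\frac1n\ln\frac1{p_{\ell j}(w^\sigma)}\ge E_{\ell j}.$$
Claim 1 gives $E_{\ell j}\le c_u(\sigma)$. Demands with $E_{\ell j}=0$ impose no condition, so $E\in\mathcal R$.

Conversely, let $E\in\mathcal R$ be witnessed by a signal set $u$ in $\mathbb R^{N|\mathcal W|}$. For $0<\theta<1$, put $x_k(w)=\sqrt{(1-\theta)n}\,u_k(w)$, padded with zeros. For large $n$, the hypotheses of Claim 4 hold for the vector $(1-\theta)E$, with $B=|\mathcal W|\max_kP_k$ and $\gamma=\theta\min_kP_k$. So $(1-\theta)E-\varepsilon$ is achievable for every $\varepsilon>0$. Letting $\theta$ and $\varepsilon$ tend to zero shows that $E$ lies in the exponent region. ∎

We finish by solving the program for two nodes.

*Proof of Corollary 1.* Given an admissible $u$, put $z(w)=(h_{21}u_1(w),\,h_{12}u_2(w))$. The average of $\|z(w)\|^2$ over $w$ is at most $S$, and (1) becomes
$$c_u(w,w')=\tfrac12\|z(w)-z(w')\|^2. \tag{4}$$
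Conversely, take any vectors $z(w)$ with average squared norm at most $S$. Then $u_k=\sqrt{P_k/S}\,z$ is admissible and satisfies (4).

By Theorem 2, a pair $(E_1,E_2)$ thus lies in the region exactly when there are such vectors $z(w)$ for which (4) is at least $E_1$ whenever $w(1)\neq w'(1)$, and at least $E_2$ whenever $w(2)\ne w'(2)$.

For independent uniform $w,w'$, the mean of (4) is
$$\mathbb E\|z(w)\|^2-\|\mathbb Ez(w)\|^2\le S. \tag{5}$$
For each $w$, there are $M_1-1$ tuples that differ from it in the first coordinate only, $M_2-1$ that differ in the second only, and $(M_1-1)(M_2-1)$ that differ in both. Their costs are at least $E_1$, $E_2$ and $\max\{E_1,E_2\}$, respectively. Inequality (5) therefore implies (2).

Now assume (2), and by symmetry let $E_1\ge E_2$. Take jointly orthonormal vectors $e_1,\dots,e_{M_1}$ and $f_w$, $w\in\mathcal W$. Let $z(w)$ be
$$\sqrt{E_1-E_2}\;e_{w(1)}+\sqrt{E_2}\;f_w$$
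minus the mean of this expression over $w$. The cost (4) equals $E_1$ when the first coordinates differ, and $E_2$ when only the second coordinates differ. Since $z$ has mean zero, its average squared norm equals the mean of (4). This mean is the left side of (2) divided by $M_1M_2$, which is at most $S$. ∎

## VI. Conclusions

We have determined the zero-rate error exponents of all strongly connected Gaussian networks under expected power constraints, for both growing and fixed message sets. At zero rate, power sent backward across a cut contributes as much as power sent forward. For the two-way channel, the trade-off between the two directions depends only on $S_1+S_2$ and the message sizes, and it disappears as the message sets grow.

Three cases lie outside our results. The first is that of almost-sure power constraints, also considered in [6]. Our converse still applies there, but our alarms cannot be paid for. The second is that of networks that are not strongly connected, where a node may be unable to request a retransmission. The third is that of rates bounded away from zero. There Theorem 1(a) remains an outer bound, but we do not expect it to be tight.
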